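\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{var}

\title{\bf Adaptation of spatially distributed Gaussian processes:\\ a proof by conditioning on the posterior draw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szabo, Hadji and van der Vaart showed that posterior distributions computed on disjoint regions of the design space can be pasted together without losing the optimal, adaptive rate of contraction. We give a short, self-contained proof of their general adaptation theorem. It replaces the theory of tests by two applications of Jensen's inequality to the conditional law of an observation given a draw from the posterior. The argument bounds the posterior risk, which adds up over the regions, and for Gaussian priors this allows more machines than before. We also make explicit how the exponent in the remaining mass condition depends on the model, and show that such a dependence is necessary. The minimax rates for integrated Brownian motion and Mat\'ern priors are recovered by one common argument.
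\end{abstract}

\section{Introduction}
The cost of computing a Gaussian process (GP) posterior grows quickly with the sample size. A simple remedy is to divide the observations over $m$ machines and to combine the local posteriors. How the data are divided matters. After a random split the usual Bayesian procedures fail to adapt to the smoothness of the regression function \cite{SZ19}. Szabo, Hadji and van der Vaart \cite{SHV} proved that adaptation does take place if every machine receives one region of the design space. Their main result, Theorem~4 in \cite{SHV}, derives the contraction rate of the aggregated posterior from three conditions on the local priors.

The proof in \cite{SHV} applies the general contraction theorem of \cite{GV07} on each machine. That theorem rests on the Le Cam--Birg\'e theory of exponentially powerful tests for product measures. Its proof has to be reopened to obtain error probabilities that can be summed over the machines, and an Orlicz norm estimate is added for regression and classification. In the non-distributed setting tests can be avoided. The papers \cite{WLP,MH} cover the model by small sets and derive an exponential bound for the integrated likelihood of each set, by conditioning successively on the observations. In \cite{Zhang,KV} the posterior risk is bounded through a variational inequality combined with bracketing or entropy estimates.

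The argument given here needs no tests, no exponential bounds for the sets of a cover, and no general contraction theorem. Generate the data from the true function $f_0$, draw $f$ from the posterior, and consider the law of one observation $Y_i$ \emph{given} $f$. It is close to the law that the model assigns to $Y_i$ under $f$, at a total cost set by the prior mass near $f_0$. If we condition only on the small cell that contains $f$, the law of $Y_i$ is close to its true law, at a total cost of the logarithm of the number of cells. By the triangle inequality $f$ is close to $f_0$. This is Lemma~\ref{lem:key} below.

The second of these two comparisons is a familiar inequality for mutual information, which is used for generalisation bounds in \cite{BZV}, following \cite{XR}. Mutual information bounds for fractional posteriors and other estimators are developed in \cite{KA}. We have not seen the two comparisons combined for the ordinary posterior. Our treatment of the evidence and of the complement of the sieve is the classical one of \cite{Barron,GGV}.

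Section~\ref{sec:main} describes the setting and states the general theorems, and Section~\ref{sec:examples} applies them to the two priors studied in \cite{SHV}. A short discussion follows in Section~\ref{sec:discussion}. The complete proof of the adaptation theorem is in Sections~\ref{sec:local} and~\ref{sec:proof:adapt}. It uses nothing from the rest of the appendix, which concerns Gaussian priors.

We write $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$ and $K(p,q)=\int p\log(p/q)$, and recall that $h$ is a metric, $h^2$ is jointly convex, and $h^2\le K$. Covering numbers are denoted by $N(\eps,B,\|\cdot\|)$ and H\"older spaces by $C^\beta$. Constants implied by $\lesssim$ do not depend on $n$, $m$ or the machine.

\section{Spatially distributed Bayesian inference}\label{sec:main}
We observe independent variables $\Y=(Y_1,\ldots,Y_n)$ at fixed points $x_1,\ldots,x_n\in\D$. Under the parameter $f:\D\to\RR$, the variable $Y_i$ has a density $p_{f,i}(y)$, jointly measurable in $(f,y)$, relative to a $\sigma$-finite measure $\mu_i$. Expectation under the true, bounded function $f_0$ is written $\E_0$. The leading cases are regression and classification:
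\begin{gather}
Y_i\sim\mathcal N\bigl(f(x_i),\sigma^2\bigr),\label{eq:reg}\\
Y_i\sim\mathrm{Bernoulli}\bigl(1/(1+e^{-f(x_i)})\bigr).\label{eq:class}
\end{gather}

The space $\D$ is partitioned into regions $\D^{(1)},\ldots,\D^{(m)}$ with $n/m$ design points each, and $\|\cdot\|_{\infty,k}$ is the supremum norm over $\D^{(k)}$. Machine $k$ has a prior $\Pi^{(k)}$, which may depend on $n$. It is a Borel law on a separable Banach space of functions on $\D^{(k)}$ with this norm. The machines draw $f^{(1)},\ldots,f^{(m)}$ independently from their posteriors given their own observations. The aggregated posterior $\Pi_{n,m}(\cdot|\Y)$ is the law of $\sum_k1_{\D^{(k)}}f^{(k)}$, and its accuracy is measured by
$$d_n(f,f_0)^2=\frac1n\sum_{i=1}^nh^2(p_{f,i},p_{f_0,i}).$$

The following condition is implied by Assumption~1 of \cite{SHV}. We give names to its constants.

\begin{assumption}\label{ass}
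There are constants $A,A'$ such that, for all bounded $f,g$ and all $x_i\in\D^{(k)}$,
$$K(p_{f,i},p_{g,i})\le A\|f-g\|_{\infty,k}^2,\qquad
\var_f\log\frac{p_{f,i}}{p_{g,i}}(Y_i)\le A'\|f-g\|_{\infty,k}^2 .$$
\end{assumption}

It holds with $A=1/(2\sigma^2)$ in model \eqref{eq:reg} and $A=1/8$ in model \eqref{eq:class}, and with $A'=2A$ in both.

\subsection{Posterior contraction for Gaussian priors}
Suppose first that $\Pi^{(k)}$ is centered Gaussian, with reproducing kernel Hilbert space (RKHS) $\HH^{(k)}$. Its concentration function \cite{VZ08} is
$$\phi^{(k)}_{f_0}(\eps)=\inf_{w\in\HH^{(k)}:\|w-f_0\|_{\infty,k}\le\eps}\|w\|^2_{\HH^{(k)}}-\log\Pi^{(k)}\bigl(\|f\|_{\infty,k}<\eps\bigr).$$

\begin{theorem}\label{thm:gauss}
Under Assumption~\ref{ass}, for all $n$, $m$ and $\eps>0$, and with a universal constant,
$$\E_0\int d_n(f,f_0)^2\,d\Pi_{n,m}(f|\Y)\lesssim A\eps^2+\frac1n\sum_{k=1}^m\bigl(1+\phi^{(k)}_{f_0}(\eps)\bigr).$$
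In particular, if $\phi_{f_0}^{(k)}(\eps_n)\le(n/m)\eps_n^2$ for all $k$ and $m=O(n\eps_n^2)$, then
\begin{equation}\label{eq:contract}
\E_0\Pi_{n,m}\bigl(f:d_n(f,f_0)\ge M_n\eps_n\,|\,\Y\bigr)\to0\qquad\text{for every }M_n\to\infty .
\end{equation}
\end{theorem}

This contains Theorem~2 of \cite{SHV}, which requires $m^2=o(n\eps_n^2)$ in general and $m=o(n\eps_n^2/\log n)$ in models \eqref{eq:reg} and \eqref{eq:class}. For regression on one machine a risk bound of this kind is given in \cite{VZ11}. The proof is in Section~\ref{sec:proof:gauss}.

\subsection{Adaptation}
To adapt to unknown smoothness, each machine uses the process $t\mapsto G_{\tau t}$, where $G$ is Gaussian and the scale $\tau$ is drawn from a density $g$. The main theorem was formulated in \cite{SHV} for these hierarchical priors. As noted there, their form plays no role, so we let $\Pi^{(k)}$ be arbitrary.

\begin{theorem}\label{thm:adapt}
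Let Assumption~\ref{ass} hold, let $\eps_n\to0$ and set $u_n=(n/m)\eps_n^2$. Suppose that there are constants $a,c,C>0$ and $b>a+A$, and measurable sets $B^{(k)}_{n,m}$, such that for large $n$ and all $k$,
\begin{align}
\Pi^{(k)}\bigl(f\notin B^{(k)}_{n,m}\bigr)&\le e^{-bu_n},\label{eq:rem}\\
\Pi^{(k)}\bigl(\|f-f_0\|_{\infty,k}\le\eps_n\bigr)&\ge e^{-au_n},\label{eq:mass}\\
\log N\bigl(c\eps_n,B^{(k)}_{n,m},\|\cdot\|_{\infty,k}\bigr)&\le Cu_n.\label{eq:ent}
\end{align}
If $(n/m^2)\eps_n^2\to\infty$, then \eqref{eq:contract} holds. In models \eqref{eq:reg} and \eqref{eq:class} it is enough that $m=o(n\eps_n^2/\log n)$.
\end{theorem}

\begin{remark}\label{rem:constant}
Theorem~4 of \cite{SHV} has $a=1$ and $b=4$, and leaves $A$ unspecified. Its proof reads \eqref{eq:mass} as a bound on the mass of a Kullback--Leibler neighbourhood of radius $\eps_n$, which amounts to the normalisation $A=1$. Theorem~\ref{thm:adapt} gives the statement with $b=4$ whenever $A<3$, and for every other $A$ once $4$ is replaced by a number above $1+A$. Some such replacement is necessary: in Section~\ref{sec:counter} we show that the statement with $b=4$ is false for regression with small $\sigma$. The applications are unaffected, because there $b$ can be taken arbitrarily large.
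\end{remark}

\begin{remark}\label{rem:L2}
In model \eqref{eq:reg} both theorems also hold with $d_n(f,f_0)$ replaced by $\|f-f_0\|_n/\sigma$, where $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$. See the end of Section~\ref{sec:local}.
\end{remark}

\section{Examples}\label{sec:examples}
Let $\D=[0,1]$ be cut into $m$ intervals of equal length. Fix an integer $\ell\ge1$ and put $\alpha=\ell+1/2$. We consider two rescaled processes $G^\tau$. The first is integrated Brownian motion,
\begin{equation}\label{eq:IBM}
G^\tau_t=B_n\sum_{j=0}^\ell\xi_j\frac{(\tau t)^j}{j!}+(I^\ell W)_{\tau t}.
\end{equation}
Here the $\xi_j$ are independent standard normal variables, $W$ is an independent Brownian motion, and $I^\ell$ is $\ell$-fold integration from $0$. The second is the Mat\'ern process, the centered stationary process with spectral density
\begin{equation}\label{eq:Matern}
\rho_\tau(\lambda)=C_\alpha\tau^{2\alpha}(c_\alpha\tau^2+\lambda^2)^{-\ell-1}.
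\end{equation}
When the scale is random, we assume that for positive constants $D,D_1,D_2$ and all $\tau>0$,
\begin{equation}\label{eq:hyper}
n^{-D}e^{-D_1v(\tau)}\le g(\tau)\le n^De^{-D_2v(\tau)},\qquad v(\tau)=\frac{(n\tau^{2\alpha})^{1/(2\alpha+1)}}m .
\end{equation}
This is the condition of \cite{SHV}, with factors $n^{\pm D}$ instead of constants to leave room for the normalisation of $g$. The next result covers Corollaries~6--9 of that paper.

\begin{corollary}\label{cor}
In model \eqref{eq:reg} or \eqref{eq:class}, let $f_0\in C^\beta([0,1])$ with $1/2<\beta\le\alpha$, and let the local priors be built on \eqref{eq:IBM} or \eqref{eq:Matern}. Then \eqref{eq:contract} holds with $\eps_n=n^{-\beta/(2\beta+1)}$ in each of the following cases.
\begin{itemize}
\item[(i)] The scale is fixed at $\tau\asymp\tau_n:=n^{(\alpha-\beta)/(\alpha(2\beta+1))}$ and $m=o(n^{1/(2\beta+1)}/\log n)$. For \eqref{eq:IBM}, also $m\,n^{(2(\ell-\beta)_+-1)/(2\beta+1)}\le B_n^2\le\exp(n^{1/(2\beta+1)}/m)$.
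\item[(ii)] The scale has a density satisfying \eqref{eq:hyper} and $m=o(n^{1/(2\alpha+1)}/\log n)$. For \eqref{eq:IBM}, also $m\,n^{\ell-1}\le B_n^2\le\exp(n^{1/(2\alpha+1)}/m)$.
\end{itemize}
In model \eqref{eq:reg} the same rate is attained in the norm $\|\cdot\|_n$.
\end{corollary}

The prior in (ii) does not involve $\beta$, so the minimax rate is attained adaptively. The proof is in Section~\ref{sec:proof:cor}.

\section{Discussion}\label{sec:discussion}
The loss $nd_n^2$ is a sum over the machines, so a bound on each local risk is all that aggregation requires. Lemma~\ref{lem:key} supplies this bound on the sieve from first moments alone. The variance in Assumption~\ref{ass} and the restrictions on $m$ in Theorem~\ref{thm:adapt} serve only to keep all $m$ draws inside their sieves. A Gaussian prior admits a good partition of the entire space, which explains why Theorem~\ref{thm:gauss} allows $m$ to be of the order $n\eps_n^2$. The price of working with the risk is that the posterior mass beyond $M_n\eps_n$ is bounded only by $O(M_n^{-2})+o(1)$. Exponential tail bounds, which are not part of the statements in \cite{SHV}, would need a further argument.

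\appendix

\section{Proofs of the general results}

\subsection{The risk of a single machine}\label{sec:local}
Fix a machine and drop the index $k$. Sums and products run over its $n/m$ observations, which we denote by $Y$, and $\|\cdot\|$ is the local supremum norm. Write $p_{0,i}=p_{f_0,i}$, $\mu=\bigotimes_i\mu_i$, and
$$p_f=\prod_ip_{f,i},\qquad q=\int p_f\,d\Pi(f),\qquad Z=\log\frac{p_{f_0}}{q}(Y),\qquad L(f)=\sum_ih^2(p_{f,i},p_{0,i}).$$
Let $U$ be a closed ball of radius $\eps$ around $f_0$ with $\Pi(U)>0$. Restricting the integral $q$ to $U$ and applying Jensen's inequality gives
\begin{equation}\label{eq:evidence}
Z\le-\log\Pi(U)+S,\qquad S=\sum_i\int\log\frac{p_{0,i}}{p_{g,i}}(Y_i)\,d\Pi(g|U).
\end{equation}
The terms of $S$ are independent. By Assumption~\ref{ass} and convexity of the variance,
\begin{equation}\label{eq:moments}
\E_0S\le A(n/m)\eps^2,\qquad\var_0S\le A'(n/m)\eps^2 .
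\end{equation}
In particular $\E_0Z=K(p_{f_0},q)$ is finite.

From now on $\Pr$ and $\E$ refer to the pair $(f,Y)$, where $Y$ follows the true law and $f$ is drawn from the posterior. This pair has density $p_{f_0}p_f/q$ relative to $\Pi\times\mu$. Hence, for measurable $\Psi\ge0$,
\begin{equation}\label{eq:change}
\E\bigl[e^{-Z}\Psi(f,Y)\bigr]\le\iint\Psi(f,y)\,p_f(y)\,d\mu(y)\,d\Pi(f).
\end{equation}

\begin{lemma}\label{lem:key}
Let $Q_0,Q_1,\ldots$ be a finite or countable measurable partition of the parameter space, in which every cell other than $Q_0$ has diameter at most $\eta$. Let $J$ be the index of the cell containing $f$. For any weights $\lambda_j\ge0$ with $\sum_j\lambda_j\le1$,
$$\E\bigl[L(f)1_{J\ne0}\bigr]\le3\Bigl(A\frac nm\eta^2+\E Z+\E\log\frac1{\lambda_J}\Bigr).$$
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $r_{f,i}$ be the conditional density of $Y_i$ given $f$, and define
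$$\bar r_{J,i}=\E(r_{f,i}|J),\qquad\bar p_{J,i}=\E(p_{f,i}|J).$$
Then $\bar r_{J,i}$ is the conditional density of $Y_i$ given $J$. A product of densities integrates to one, so
$$\E\Bigl[e^{-Z}\prod_i\frac{r_{f,i}}{p_{f,i}}(Y_i)\Bigr]\le1,\qquad
\E\Bigl[\lambda_J\prod_i\frac{\bar r_{J,i}}{p_{0,i}}(Y_i)\Bigr]\le\sum_j\lambda_j\E_0\prod_i\frac{\bar r_{j,i}}{p_{0,i}}(Y_i)\le1 .$$
The first bound is an instance of \eqref{eq:change}, and the sum in the second is over the $j$ with $\Pr(J=j)>0$. By Jensen's inequality the logarithms of the two variables in square brackets have nonpositive means. This says that
\begin{equation}\label{eq:two}
\sum_i\E K(r_{f,i},p_{f,i})\le\E Z,\qquad\sum_i\E K(\bar r_{J,i},p_{0,i})\le\E\log\frac1{\lambda_J}.
\end{equation}
(The means may be taken termwise, since the negative part of a Kullback--Leibler integral is finite.)

The triangle inequality gives
$$h^2(p_{f,i},p_{0,i})\le3\bigl(h^2(p_{f,i},\bar p_{J,i})+h^2(\bar p_{J,i},\bar r_{J,i})+h^2(\bar r_{J,i},p_{0,i})\bigr).$$
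We bound the three terms using the convexity of $h^2$ and $h^2\le K$. If $J\ne0$, the first is at most $A\eta^2$, because $\bar p_{J,i}$ is a mixture of densities $p_{g,i}$ with $\|g-f\|\le\eta$. The second is at most $\E\bigl(K(r_{f,i},p_{f,i})|J\bigr)$, and the third is at most $K(\bar r_{J,i},p_{0,i})$. Sum over $i$, take expectations and apply \eqref{eq:two}.
\end{proof}

For Remark~\ref{rem:L2}, replace $h(r,p)$ in $L$ and in this proof by $|\mathrm{mean}(r)-\mathrm{mean}(p)|/(\sigma\sqrt2)$. This is a semimetric with jointly convex square. The bound $h^2(r,p)\le K(r,p)$ was needed only for $p$ in the model, and there it follows from
$$K\bigl(r,\mathcal N(\theta,\sigma^2)\bigr)=K\bigl(r,\mathcal N(\mathrm{mean}(r),\sigma^2)\bigr)+\frac{(\mathrm{mean}(r)-\theta)^2}{2\sigma^2}.$$

\subsection{Proof of Theorem~\ref{thm:adapt}}\label{sec:proof:adapt}
Write $u=u_n$, which tends to infinity, and $B=B^{(k)}_{n,m}$. We show that, uniformly over the machines,
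\begin{align}
\E\bigl[L(f)1_{f\in B}\bigr]&\lesssim u,\label{eq:in}\\
\Pr(f\notin B)&=o(1/m).\label{eq:out}
\end{align}
By \eqref{eq:out}, all $m$ draws lie in their sieves with probability tending to one. On this event $nd_n(f,f_0)^2$ is the sum of the $m$ variables in \eqref{eq:in}, and this sum has mean $O(mu)=O(n\eps_n^2)$. Markov's inequality then gives \eqref{eq:contract}.

\paragraph{Proof of \eqref{eq:in}.}
Take $Q_0=B^c$. By \eqref{eq:ent}, the set $B$ can be split into at most $e^{Cu}$ cells of diameter at most $2c\eps_n$. By \eqref{eq:mass}, \eqref{eq:evidence} and \eqref{eq:moments} we have $\E Z\le(a+A)u$. Lemma~\ref{lem:key} with equal weights gives the bound $3\bigl(4c^2Au+(a+A)u+\log(1+e^{Cu})\bigr)\lesssim u$.

\paragraph{Proof of \eqref{eq:out}.}
Write $b=a+A+2\zeta$ with $\zeta>0$. If $S-\E S\le\zeta u$, then $Z\le(b-\zeta)u$ by \eqref{eq:evidence}. Thus \eqref{eq:change} with $\Psi=1_{f\notin B}$, together with \eqref{eq:rem}, yields
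$$\Pr(f\notin B)\le\Pr(S-\E S>\zeta u)+e^{(b-\zeta)u}\,\Pi(B^c)\le\Pr(S-\E S>\zeta u)+e^{-\zeta u}.$$
By Chebyshev's inequality and \eqref{eq:moments} this is $O(1/u)$, which is $o(1/m)$ if $(n/m^2)\eps_n^2\to\infty$.

In models \eqref{eq:reg} and \eqref{eq:class}, the function $\log(p_{0,i}/p_{g,i})$ is affine, with slope $(f_0-g)(x_i)/\sigma^2$ and $(f_0-g)(x_i)$, respectively. Therefore $S-\E S=\sum_is_i(Y_i-\E Y_i)$ for numbers $s_i$ with $\sum_is_i^2\lesssim u$. The normal tail bound, or Hoeffding's inequality, gives $\Pr(S-\E S>\zeta u)\le e^{-c'u}$ for a constant $c'>0$. Since $m\le n$, this proves \eqref{eq:out} when $u/\log n\to\infty$, that is, when $m=o(n\eps_n^2/\log n)$. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sec:proof:gauss}
We may assume that $\phi_{f_0}(\eps)<\infty$. By Lemma~\ref{lem:facts}(i), the closed ball of radius $2\eps$ around $f_0$ has prior mass at least $e^{-\phi_{f_0}(\eps)}$. Hence $\E Z\le\phi_{f_0}(\eps)+4A(n/m)\eps^2$.

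Let $\phi\le\phi_{f_0}(\eps)$ and the sets $F_t$ be as in Lemma~\ref{lem:sieve}, and let $T$ be the least integer $t\ge1$ with $f\in F_t$. That lemma gives $\Pi(T\ge t)\le e^{\phi-(t-1)/4}$. So $Q_0=\{T=\infty\}$ is a null set, and summing a geometric series gives $\int e^{T/8}\,d\Pi\le10e^\phi$. By \eqref{eq:change} and Jensen's inequality,
$$\E T/8\le\E Z+\phi+\log10 .$$
Split each set $\{T=t\}$ into at most $e^{\phi+t/2}$ cells of diameter at most $6\eps$, and give these the weight $e^{-\phi-2t}$. The weights sum to less than one, and $\log(1/\lambda_J)=\phi+2T$. Lemma~\ref{lem:key} now gives
$$\E L(f)\lesssim A(n/m)\eps^2+1+\phi_{f_0}(\eps).$$
Sum over the machines and divide by $n$. Markov's inequality gives \eqref{eq:contract}. \qed

\section{Proofs for the examples}

\subsection{Proof of Corollary~\ref{cor}}\label{sec:proof:cor}
We compare both priors, at all relevant scales, with a single integrated Brownian motion. The Taylor decomposition, the comparison of spectral densities and the smoothing of $f_0$ are adapted from \cite{SHV,VZ07}.

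Put $\delta=n^{-1/(2\beta+1)}$, $\eps=\delta^\beta$ and $u=(n/m)\eps^2=1/(m\delta)$. Then $\tau_n=\delta^{\beta/\alpha-1}\in[1,1/\delta]$ and $v(\tau_n)=u$. The conditions on $m$ and $B_n$ in (ii) imply those in (i), so $\log n=o(u)$ in both cases. For the Mat\'ern process set $B_n=0$. We work in the space $C(\Delta)$, where $\Delta=[t_0,t_0+1/m]$ is the closure of one region.

Write $G\preceq V$ if no continuous linear functional has a larger variance under $G$ than under $V$. Two claims are proved below. First, for each constant $R\ge1$ there is a centered Gaussian process $V$ on $\Delta$ such that
\begin{equation}\label{eq:dom}
G^\tau\preceq V\ \text{ for all }\tau\le R\tau_n,\qquad-\log\Pr(\|V\|<\eps)\lesssim u,
\end{equation}
with a constant depending on $R$. Second, for $\tau\asymp\tau_n$ the RKHS $\HH^\tau$ of $G^\tau$ on $\Delta$ contains a function $w$ with
\begin{equation}\label{eq:approx}
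\|w-f_0\|\lesssim\eps,\qquad\|w\|^2_{\HH^\tau}\lesssim u .
\end{equation}

With prior probability at least $e^{-O(u)}$, the scale lies between two fixed positive multiples of $\tau_n$. In case (ii) this follows by integrating \eqref{eq:hyper} over $[\tau_n,2\tau_n]$. For such scales, the two claims and Lemma~\ref{lem:facts}(i) and~(iii) give $\Pr(\|G^\tau-w\|<\eps)\ge e^{-O(u)}$. Thus \eqref{eq:mass} holds for some $a$, with $\eps_n$ a fixed multiple of $\eps$.

Now fix $b>a+A$. For large $R$ we have $\Pr(\tau>R\tau_n)\le e^{-bu_n}/2$. In case (i) this probability is zero. In case (ii) we have $v(\tau)\ge\tau^\gamma$ with $\gamma=2\alpha/(2\alpha+1)$, so it is at most $n^De^{-D_2R^\gamma u/2}\int_0^\infty e^{-D_2\tau^\gamma/2}\,d\tau$. As the sieve take the set $F_t$ of Lemma~\ref{lem:sieve} for the process $V$ belonging to this $R$, with $t$ a large multiple of $u$. It satisfies \eqref{eq:ent}. It is convex and symmetric, so for all $\tau\le R\tau_n$,
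$$\Pr(G^\tau\notin F_t)\le\Pr(V\notin F_t)\le e^{-bu_n}/2 .$$
This gives \eqref{eq:rem}, and Theorem~\ref{thm:adapt} and Remark~\ref{rem:L2} apply.

\paragraph{Proof of \eqref{eq:dom}.}
Let $\bar\tau=R\tau_n$ and $\tau\le\bar\tau$. By Taylor's formula,
$$G^\tau_{t_0+s}=\sum_{j=0}^\ell\partial^jG^\tau_{t_0}\frac{s^j}{j!}+(I^\ell X)_s,\qquad X_s=\partial^\ell G^\tau_{t_0+s}-\partial^\ell G^\tau_{t_0}.$$
From \eqref{eq:IBM} or \eqref{eq:Matern}, the coefficients $\partial^jG^\tau_{t_0}$ have variances $\lesssim(1+B_n^2)\bar\tau^{2\alpha}$. For \eqref{eq:IBM}, the process $X$ is distributed as $\tau^\alpha W$. For \eqref{eq:Matern}, it has stationary increments with spectral density $\lambda^{2\ell}\rho_\tau(\lambda)\le C_\alpha\tau^{2\alpha}\lambda^{-2}$. The increments of $W$ have spectral density $(2\pi\lambda^2)^{-1}$, so $X\preceq\sqrt{2\pi C_\alpha}\,\tau^\alpha W$. The variance of a sum of two variables is at most twice the sum of their variances. Hence $G^\tau\preceq V$ in both cases for
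$$V_{t_0+s}=C'\bar\tau^\alpha\Bigl((1+B_n)\sum_{j=0}^\ell\xi_j\frac{s^j}{j!}+(I^\ell W)_s\Bigr),$$
with a large constant $C'$. Require each of the $\ell+2$ independent terms to have norm below $\eps/(\ell+2)$. By self-similarity and Lemma~\ref{lem:facts}(iv),
$$-\log\Pr(\|V\|<\eps)\lesssim\log n+\log(1+B_n)+\frac{\bar\tau}m\eps^{-1/\alpha}\lesssim u .$$

\paragraph{Proof of \eqref{eq:approx}.}
We use the standard descriptions of the two RKHSs (\cite{GV17}, Chapter~11), and the fact that restriction to $\Delta$ does not increase an RKHS norm. For $w$ in the Sobolev space of order $\ell+1$ on $[0,1]$, respectively on $\RR$, these bound $\|w\|^2_{\HH^\tau}$ by a multiple of
\begin{align*}
&\tau^{-2\alpha}\int_0^1(w^{(\ell+1)})^2+\sum_{j=0}^\ell\frac{w^{(j)}(0)^2}{B_n^2\tau^{2j}}&&\text{for \eqref{eq:IBM}},\\
&\tau^{-2\alpha}\int_\RR(w^{(\ell+1)})^2+\tau\int_\RR w^2&&\text{for \eqref{eq:Matern}}.
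\end{align*}
Extend $f_0$ to a function in $C^\beta(\RR)$. On $\Delta$ let $w$ be its convolution, at bandwidth $\delta$, with a smooth, compactly supported kernel of integral one whose moments of orders $1,\ldots,\ell$ vanish. Taylor's formula gives $\|w-f_0\|\lesssim\delta^\beta$ and $\|w^{(j)}\|\lesssim\delta^{-(j-\beta)_+}$ for $j\le\ell+1$. Continue $w$ beyond each endpoint of $\Delta$ by its Taylor polynomial of degree $\ell$. Then $w^{(\ell+1)}$ vanishes outside $\Delta$, and
$$\tau^{-2\alpha}\int(w^{(\ell+1)})^2\lesssim\delta^{2\alpha-2\beta}\,\delta^{2\beta-2\ell-2}/m=u .$$
For \eqref{eq:IBM}, the remaining sum is $\lesssim\delta^{-2(\ell-\beta)_+}/B_n^2\le u$, by the lower bound on $B_n$.

For \eqref{eq:Matern}, multiply $w$ by $\chi(\tau\operatorname{dist}(\cdot,\Delta))$, where $\chi$ is smooth, equals $1$ near $0$ and vanishes on $[1,\infty)$. We have $\delta^{-(j-\beta)_+}\le\tau_n^j$ for $j\le\ell$. So on the two intervals of length $1/\tau$ adjoining $\Delta$, the $j$th derivative of the product is $\lesssim\tau^j$ for $j\le\ell+1$. These intervals contribute $O(1)$ to the square norm. Finally, $\tau\int_\Delta w^2\lesssim\tau/m\lesssim u$. \qed

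\subsection{The example announced in Remark~\ref{rem:constant}}\label{sec:counter}
Take model \eqref{eq:reg} with $\sigma=1/20$, $m=1$, $\D=[0,1]$, $x_i=i/n$ and $f_0\equiv1$. Let $\eps=n^{-1/3}$ and $u=n\eps^2$. For a standard normal variable $\xi$ and an independent Brownian motion $W$, put
$$G_t=\xi(1+\eps t)\quad(t\le2),\qquad G_t=\xi+n^{-1/4}(W_{t+1}-W_t)\quad(t\ge3),$$
and interpolate linearly in between. Let $\tau$ be uniform on $[1,3/2]$ with probability $1-e^{-5u}$, and uniform on $[3n,4n]$ otherwise. The prior is the law of $f(x)=G_{\tau x}$.

At the small scales $f(x)=\xi(1+\eps\tau x)$. This is within $\eps$ of $f_0$ when $|\xi-(1+\eps\tau/2)^{-1}|\le\eps/8$, which has probability $\gtrsim\eps$. The affine functions bounded by $n$ form a sieve of entropy $O(\log n)$. Thus \eqref{eq:rem}--\eqref{eq:ent} hold for large $n$, with $a=1$ and $b=4$.

At these scales the vector $z=(f(x_i)-1)_i$ lies in a fixed plane. Minimising over $\xi$ shows that $|z|^2\ge u/13$ for large $n$, since the design has variance tending to $1/12$. If $\nu$ is the projection of the noise on this plane, then, uniformly in these $f$,
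$$\log\frac{p_f}{p_{f_0}}(\Y)=\frac{2\langle\nu,z\rangle-|z|^2}{2\sigma^2}\le\frac{|\nu|^2}{\sigma^2}-\frac{|z|^2}{4\sigma^2}\le O_P(1)-7u .$$
At the large scales, given $\xi$, the $f(x_i)$ are independent $\mathcal N(\xi,n^{-1/2})$ variables, and the $Y_i$ are independent $\mathcal N(\xi,\sigma^2+n^{-1/2})$ variables. For $|\xi-1|\le n^{-1/2}$, the divergence $K$ of the true law of $\Y$ from this law is $O(1)$. As in \eqref{eq:evidence}, the marginal likelihood ratio of the large scales is therefore at least $e^{-O_P(\log n)}$. Their posterior odds are at least $e^{2u-O_P(\log n)}$, and tend to infinity.

Given a large scale, $\xi$ and $\Y$, the $f(x_i)$ are independent and normal with variance $(1+o(1))n^{-1/2}$. With probability tending to one, a fixed fraction of them thus differ from $1$ by at least $n^{-1/4}$. Hence the posterior concentrates on functions with $d_n(f,f_0)\gtrsim n^{-1/4}$, and \eqref{eq:contract} fails for $\eps_n=n^{-1/3}$.

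\section{Auxiliary lemmas}
The first lemma collects classical facts. Parts (i)--(iii) are the Cameron--Martin bound and the inequalities of Borell and Anderson; see \cite{Bogachev,Borell}. For (iv) see \cite{ChenLi}, or Lemma~11.30 of \cite{GV17}. We write $\Phi$ for the standard normal distribution function.

\begin{lemma}\label{lem:facts}
Let $V$ be a centered Gaussian element of a separable Banach space with open unit ball $\mathbb B$, and let $\HH_1$ be the closed unit ball of its RKHS $\HH$. For $\eps,t>0$ put $\phi=-\log\Pr(\|V\|<\eps)$ and $F_t=\eps\mathbb B+\sqrt t\,\HH_1$.
\begin{itemize}
\item[(i)] $\Pr(\|V-w\|<\eps)\ge e^{-\phi-\|w\|_\HH^2/2}$ for $w\in\HH$.
\item[(ii)] $\Pr(V\in F_t)\ge\Phi\bigl(\Phi^{-1}(e^{-\phi})+\sqrt t\bigr)$.
\item[(iii)] If $G\preceq V$ is centered Gaussian, then $\Pr(G\in F)\ge\Pr(V\in F)$ for every convex, symmetric Borel set $F$.
\item[(iv)] $-\log\Pr\bigl(\sup_{[0,1]}|I^\ell W|<x\bigr)\lesssim1+x^{-1/(\ell+1/2)}$ for $x>0$.
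\end{itemize}
\end{lemma}

The second lemma is the sieve of \cite{VZ08}, with the packing argument of \cite{KL}.

\begin{lemma}\label{lem:sieve}
In the same setting, $\log N(3\eps,F_t,\|\cdot\|)\le\phi+t/2$ and $\Pr(V\notin F_t)\le e^{\phi-t/4}$.
\end{lemma}

\begin{proof}
Points of $\sqrt t\,\HH_1$ at mutual distances at least $2\eps$ are the centers of disjoint open $\eps$-balls, each of probability at least $e^{-\phi-t/2}$. A maximal such set therefore has at most $e^{\phi+t/2}$ points, and it is a $3\eps$-net for $F_t$. Next, if $\phi>0$, put $x=\Phi^{-1}(e^{-\phi})$. By (ii) and the log-concavity of $\Phi$,
$$e^{-\phi}\Pr(V\notin F_t)\le\Phi(x)\,\Phi(-x-\sqrt t)\le\Phi(-\sqrt t/2)^2\le e^{-t/4}.$$
If $\phi=0$, then $V\in F_t$ almost surely.
\end{proof}

\end{document}
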